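# Quantifying the "advantage law" exactly: the critical concentration of above-the-rules agents is zero

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

De Almeida and Menche added to the minority game $k$ agents who always join the minority side. In simulations with $N=101$ ordinary agents, cooperation disappeared at a concentration of about 10%. We analyse their model M1 rigorously, with real histories and over infinite time. For any positive concentration, and every memory $m$ with $2^m\le N^2/(\ln N)^{13}$, the volatility exceeds the coin-toss value by a diverging factor. The critical concentration is therefore zero. We also find the exact limit law of the volatility. At fixed $2^m/N$ it grows as $N^{3/2}$, it is not self-averaging, and $k\gg N^{3/4}$ already suffices. For random histories we prove an exact threshold at finite $N$, which decides whether long memories do better or worse than coin tossing. It is asymptotic to $k=\sqrt{2N\ln2}$, and for $N=101$ it lies between $k=10$ and $k=12$.

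&nbsp;

The minority game (MG) of Challet and Zhang [1], which grew out of Arthur's El Farol problem [2], shows how selfish agents can share a scarce resource without communicating. De Almeida and Menche [3] asked whether this coordination survives when some players stand above the rules. Their simulations suggested a critical concentration of such players, as for impurities in a magnet, and they left the analytical problem open. We first recall the MG and the related work. We then treat their model M1, first with real histories and then with random ones.

An odd number $N$ of agents repeatedly choose between $+1$ and $-1$. The history $\mu(t)$ is the string of the last $m$ winning sides. It takes $P=2^m$ values, and $\mu(0)$ is uniform. Agent $i$ holds $S\ge2$ strategies, whose entries $a_{is}^\mu$ are independent fair signs, drawn once. If $w(t)$ is the winning side, the scores evolve by
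$$U_{is}(t+1)=U_{is}(t)+w(t)\,a_{is}^{\mu(t)},\qquad U_{is}(0)=0 .$$
Each agent plays its *leader*, a strategy of highest score. Ties are broken by a fixed ranking or by private coin tosses. With $A(t)$ the sum of the $N$ actions, the volatility is
$$\sigma^2=\lim_{R\to\infty}\frac1{4R}\sum_{t<R}A(t)^2 .$$
All statements below hold for both the upper and the lower limit. Coin tossing gives $\sigma^2=N/4$.

In the standard game $w=-\operatorname{sgn}A$, and $\sigma^2/N$ is a function of $\alpha=P/N$ [4]. For $S=2$ the replica method gives a transition at $\alpha_c\approx0.34$, above which the agents do better than coin tossing [5]. Most analytical work replaces the real history by a random one [6], although the two are not equivalent [7].

The closest later work is that of De Martino, Giardina, Marsili and Tedeschi [8]. Their payoffs reward the majority at small $|A|$ and the minority at large $|A|$, as M1 does. They used random histories, estimated a threshold at large $\alpha$ by a Gaussian approximation, and listed real histories as an open question. Papadopoulos and Coolen [9] studied such payoffs by generating functionals, and Kozłowski and Marsili [10] treated the majority game by replicas. The idea that trend followers can trap a real history in a cycle is also not new [11,12]. To our knowledge, neither the volatility law nor the finite-$N$ threshold proved below has been obtained before.

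**M1:** an even number $k$ of extra agents join the minority side of the $N$ ordinary agents. In [3] this group loses if it exceeds the available resources. We read this as saying that the minority of all $N+k$ players wins. Thus $w(t)=W(A(t))$, where
$$W(A)=\begin{cases}\operatorname{sgn}A,&|A|<k,\\-\operatorname{sgn}A,&|A|>k.\end{cases}$$
The volatility refers to the ordinary agents.

Let $\tau$ be the first time a history recurs, say $\mu(\tau)=\mu(\tau_0)$ with $\tau_0<\tau$, and put $L=\tau-\tau_0$. Let $z_S$ be the expected maximum of $S$ independent standard Gaussians, so that $z_2=1/\sqrt\pi$. We write "whp" for "with probability tending to one".

**Theorem 1.** *Fix $S$ and let $N\to\infty$, with $P$ and $k$ depending on $N$.*

*(a) Suppose that $P\to\infty$, $P\le N^2/(\ln N)^{13}$ and $kP^{1/4}/N\to\infty$. Then whp the history repeats its first cycle forever, and the extra agents lose every round from time $\tau$ on. Moreover $\sigma^2L/N^2\to z_S^2/4$ in probability, and*
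$$\frac{\sqrt P}{N^2}\,\sigma^2\ \longrightarrow\ \frac{z_S^2}{4\Lambda}\quad\text{in distribution},\tag{1}$$
*where $\Lambda$ has density $\frac{\sqrt\pi}{2}\operatorname{erfc}(x/2)$ on $x>0$.*

*(b) If $P$ is fixed, there is $c>0$ such that $\sigma^2\ge cN^2$ whp, whatever $k$ is.*

*(c) If $P/(N\ln N)^2\to\infty$ and $\liminf k/\sqrt N>\sqrt{2\ln2}$, then $\sigma^2/N\to1/4$ in probability.*

**Corollary.** *If $k\ge\rho N$ for some fixed $\rho>0$, then for every constant $K$*
$$\max_{m:\ 2^m\le N^2/(\ln N)^{13}}\Pr(\sigma^2\le KN)\to0 .$$

Indeed, every sequence of such memories has a subsequence covered by (a) or by (b).

For $S=2$, $P/N\to\alpha\in(0,\infty)$ and $k\gg N^{3/4}$, formula (1) reads
$$\sigma^2\simeq\frac{N^{3/2}}{4\pi\Lambda\sqrt\alpha}.$$
No value of $\alpha$ is singular, and the winning side is completely predictable. Both phases of the standard game have disappeared. Counting the extra agents in the attendance makes matters worse, since the total imbalance in (a) is $(1-o(1))k$.

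For the proofs we use the *fresh game*, in which every round draws a new independent uniform array $a(t)\in\{\pm1\}^{N\times S}$. It can be coupled to agree with the real game before time $\tau$.

Put $g(t)=w(t)a(t)$. Since $W$ is odd, changing $a(t)$ to $-a(t)$ reverses $w(t)$ and preserves $g(t)$. The scores depend only on $g$. This has two consequences.

* The $w(t)$ are independent fair signs, independent of the whole process $g$ and of the tie-breaking coins. In particular $(\tau_0,\tau)$ is independent of $g$.
* Let $b_i(t)$ be the entry of $g(t)$ belonging to the leader of agent $i$, and let $B(t)=\sum_ib_i(t)=w(t)A(t)$. The vectors $b(t)$ are independent, each with density $1+W(B)$ relative to the uniform law. All other entries of $g$ are independent fair signs.

Summing over the jumps of $W$ at $0$ and $\pm k$ gives
$$\varepsilon:=\mathbb E\,b_i(t)=2^{1-N}\left[\binom{N-1}{\frac{N-1}2}-2\binom{N-1}{\frac{N-1+k}2}\right].\tag{2}$$
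This is nondecreasing in $k$. If $k/\sqrt N\to\kappa$, then
$$\varepsilon\sqrt N\to\sqrt{2/\pi}\,\bigl(1-2e^{-\kappa^2/2}\bigr).\tag{3}$$

The first lemma is a case of the known Poisson approximation for repeats in a random sequence [13].

**Lemma 1.** *As $P\to\infty$, $(\tau_0,\tau)/\sqrt P$ converges in distribution to the law with density $\frac12e^{-y^2/4}$ on $0<x<y$. Hence $L/\sqrt P\to\Lambda$ in distribution.*

*Proof.* Consider times $u<t\le K\sqrt P$, with $K$ fixed. Each equality $\mu(u)=\mu(t)$ has probability $1/P$. Those with $u=0$ or $t-u\le2m$ have total probability $O(m/\sqrt P)$, and we discard them. For the other pairs, let $I_{ut}$ indicate that $\mu(u)=\mu(t)$ while the two preceding bits differ. It has mean $1/(2P)$ and depends on two windows of $m+1$ bits.

Two distinct pairs with the same lag $t-u$ and overlapping left windows cannot both occur. For any other two pairs, join the compared bits by edges. A cycle in this graph must alternate between the edges of the two pairs. Since no window meets both windows of a pair, this requires the left windows to meet each other and the right windows to meet each other. The displacement around the cycle is then a nonzero multiple of the difference of the lags, which is impossible. The graph is thus a forest, and the joint probability is $(2P)^{-2}$.

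By the Chen–Stein theorem [14, Theorem 2], the total variation distance of $(I_{ut})$ from independent Poisson variables with the same means is at most a constant times $\sum\mathbb EI\,\mathbb EI'+\sum_{I\ne I'}\mathbb EII'$. Both sums run over indicators that share a bit. There are $O(P)$ indicators, each sharing bits with $O(m\sqrt P)$ others, so the distance is $O(m/\sqrt P)$.

The rescaled pairs therefore converge to a Poisson process of intensity $1/2$ on $0<x<y$. The pair $(\tau_0,\tau)$ corresponds to the point with smallest $y$, which has the stated density. ∎

We now turn to (a). By Lemma 1, at the cost of an arbitrarily small probability, we may condition on values of $(\tau_0,\tau)$ with
$$\tau_0\ge\delta\sqrt P,\qquad L\ge\delta\sqrt P,\qquad \tau\le\sqrt P/\delta .\tag{4}$$
This does not change the law of $g$. Positive constants $c,C$ may depend on $S$ and $\delta$. Set $\ell=\ln N$ and $\beta=2\ell/\sqrt N$. The assumption on $P$ gives
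$$\beta\ell^2\sqrt\tau\to0 .\tag{5}$$

For one agent, write $U(t)=\sum_{r<t}g(r)\in\mathbb Z^S$ and $Y=U(\tau)-U(\tau_0)$. Let $\tau_0\le u<\tau$ and $n\ge1$. If the outcomes have repeated periodically up to time $u+nL$, the score vector at that time is $U(u)+nY$. Let $G^-$ and $G^+$ be the smallest and largest values of $g_s(u)$ among the maximizers $s$ of this vector. They bound the agent's action multiplied by $w(u)$.

The difficulty is that the first $\tau$ outcomes have already correlated the agents. To handle this, call a single agent *tilted* if in each round $r<\tau$, given the past, its entries of $g(r)$ are independent, the leader's entry has a prescribed mean $\beta_r\in[-\beta,\beta]$, and the other entries are fair.

**Lemma 2.** *For a tilted agent and large $N$, uniformly in $u$, $n$ and $(\beta_r)$,*
$$c/\sqrt\tau\le\mathbb EG^-\le\mathbb EG^+\le C/\sqrt\tau .$$
*If $n>\tau$ and $\tau-u\ge L^{3/4}$, then $\mathbb EG^\pm=(z_S+o(1))/\sqrt L$, again uniformly.*

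*Proof.* Let $V=U(u)+nY-ng(u)$ be the score vector without the contribution of the current history. Let $\operatorname{gap}V$ be the difference between its two largest coordinates. Put $G^0=g_s(u)$, where $s$ is the first maximizer of $V$. Comparing scores shows the following.

* If $G^0=1$ then $G^\pm=1$. Hence $G^\pm-G^0\in\{0,2\}$.
* If $\operatorname{gap}V>2n$ then $G^\pm=G^0$.
* If $\operatorname{gap}V<2n$, $G^0=-1$ and the runner-up of $V$ has entry $+1$, then $G^\pm=1$.

*Step 1: no tilt.* Use the subscript $0$ for the case in which all $\beta_r$ vanish. Then $V$ is independent of $g(u)$, so $\mathbb E_0G^0=0$ and
$$\tfrac12\Pr\nolimits_0(\operatorname{gap}V<2n)\le\mathbb E_0G^\pm\le2\Pr\nolimits_0(\operatorname{gap}V\le2n).\tag{6}$$

We use the Littlewood–Offord–Erdős bound [15]: a sum of $j$ independent fair signs with weights at least $n$ falls in a given interval of length $nh$, $h\ge1$, with probability at most $Ch/\sqrt j$. Applied to differences of coordinates, it bounds the right side of (6) by $C/\sqrt\tau$.

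For the left side, the coordinates of $V$ are independent, identically distributed and symmetric, with variance at most $4n^2\tau$. Each lies in $[0,4n\sqrt\tau]$ with probability at least $3/8$. Cover this interval by at most $2\sqrt\tau+1$ half-open intervals of length $2n$. By Cauchy–Schwarz, $V_1$ and $V_2$ fall in the same one with probability at least $c/\sqrt\tau$. Independently, the other coordinates are all nonpositive with probability at least $2^{2-S}$. This proves the lower bound.

Now let $n>\tau$ and $j=\tau-u\ge L^{3/4}$. The maximizers of $U(u)+nY$ are the maximizers of $U(u)$ among those of $Y$. Two strategies tie in both vectors with probability at most $C/\sqrt{L\tau_0}$. Up to an error $O(1/\tau)$ we may therefore take the first maximizer $s$.

Put $Z=U(\tau)-U(u)$. Exchangeability of the last $j$ rounds gives $\mathbb E_0g_s(u)=\mathbb E_0Z_s/j$. The first maximizer $s'$ of $Y$ differs from $s$ with probability at most $C/\sqrt L$. By Cauchy–Schwarz, replacing $s$ by $s'$ costs at most $Cj^{-1/2}L^{-1/4}=o(L^{-1/2})$. Finally, exchangeability of all $L$ rounds and the central limit theorem give
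$$\mathbb E_0Z_{s'}/j=\mathbb E_0\max_sY_s/L=(z_S+o(1))/\sqrt L .$$

*Step 2: events under the tilt.* The likelihood ratio is $\prod_r(1+\beta_rb(r))$, where $b(r)$ is the leader's entry. The $b(r)$ are independent under both laws. By Hoeffding's inequality, the logarithm of the ratio is $O(\beta\ell\sqrt\tau+\beta^2\tau)=o(1)$, except with probability $O(e^{-\ell^2/2})$ under either law. Uniformly over events $E$, therefore,
$$\Pr(E)=(1+o(1))\Pr\nolimits_0(E)+O(e^{-\ell^2/2}).\tag{7}$$
The same holds for the future given any past. Since $G^\pm-G^0$ is twice an indicator, $\mathbb E(G^\pm-G^0)=(1+o(1))\mathbb E_0G^\pm$. It remains to show that $\mathbb EG^0=o(\tau^{-1/2})$.

*Step 3: an agent that forgets round $u$.* Generate the tilted agent from fair entries as follows. Mark each time $r$ independently with probability $|\beta_r|$, and at a marked time overwrite the leader's entry by $\operatorname{sgn}\beta_r$.

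Build a second agent, denoted by primes, from the same fair entries, marks and tie-breaking coins. It omits round $u$ from the scores by which it chooses its leader. The two agents have the same entries up to and including round $u$. Given the past and the leader at time $u$, the vector $V'$ is independent of $g(u)$. Hence $|\mathbb EG'^{\,0}|\le\beta$.

Call $r<\tau$ *critical* if it is marked and $\operatorname{gap}U(r)\le6\ell$, and let $J$ be the number of critical times. Suppose that $J\le\ell$. By induction on time, the entries of the two agents differ only at critical times. Indeed, as long as this holds their scores differ by at most $1+2J\le3\ell$ in each coordinate, so their leaders agree whenever the gap exceeds $6\ell$. It follows that $\|V-V'\|_\infty\le2nJ$. Thus $G^0\ne G'^{\,0}$ requires either $J>\ell$, or $J\ge1$ and $\operatorname{gap}V\le4n\ell$.

Condition on everything through round $r$. By (7) and the Littlewood–Offord–Erdős bound, a later time $r'$ is critical with probability at most $C\beta\ell/\sqrt{r'-r}$. Likewise, $\operatorname{gap}V\le4n\ell$ has probability at most $C\ell/\sqrt{\tau-r}$. Summing over increasing sequences of critical times gives $\mathbb E\binom Jj\le(C\beta\ell\sqrt\tau)^j$. By (5), $\Pr(J>\ell)\le1/N$ for large $N$. Also
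$$\Pr(J\ge1,\ \operatorname{gap}V\le4n\ell)\le\sum_{r<\tau}\frac{C\beta\ell^2}{\sqrt{(r+1)(\tau-r)}}\le C\beta\ell^2 .$$
Hence $|\mathbb EG^0|\le C\beta\ell^2=o(\tau^{-1/2})$. ∎

*Proof of Theorem 1(a).* Condition on the sums $B(r)$, $r<\tau$, and reveal the agents one at a time. By exchangeability within each round, given agents $1,\dots,i-1$ the signs $b_i(r)$ are independent, with means
$$\beta_r=\frac{B(r)-\sum_{j<i}b_j(r)}{N-i+1}=\frac{b_i(r)+\dots+b_N(r)}{N-i+1}.$$
The density of $b(r)$ is at most $2$. Hoeffding's inequality therefore shows that whp $|\beta_r|\le\beta$ for all $r<\tau$ and all $i\le(N+1)/2$. Each of these agents is then conditionally a tilted agent, and Lemma 2 applies to the conditional mean of its $G_i^\pm$.

By Azuma's inequality, the sum of the $G_i^\pm$ over these agents is within $\ell\sqrt N=o(N/\sqrt\tau)$ of the sum of the conditional means, except with probability $2e^{-c\ell^2}$. Revealing the agents in reverse order handles the other half.

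For $n>\tau$ the variables $G_i^\pm$ do not depend on $n$. A union bound over $O(\tau^2)$ cases thus covers all future times. Whp, for all $u$ and $n$,
$$cN/\sqrt\tau\le\sum_iG_i^-\le\sum_iG_i^+\le CN/\sqrt\tau<k .\tag{8}$$
The last inequality uses $kP^{1/4}/N\to\infty$.

Suppose that the outcomes have repeated up to time $u+nL$, which is vacuous at time $\tau$. Then (8) gives $0<w(u)A(u+nL)<k$. So the winning side is again $w(u)$, and the extra agents lose. By induction the cycle is never left.

In every lap with $n>\tau$, the same estimates give $A^2=(z_S^2+o(1))N^2/L$ in all but $L^{3/4}$ rounds, and $A^2\le CN^2/L$ in the rest. Hence $\sigma^2=(z_S^2+o(1))N^2/(4L)$, and Lemma 1 gives (1). ∎

The condition on $k$ is sharp for locking into the first cycle. The lower bound in (8) holds for every $k$, so if $kP^{1/4}/N\to0$ then whp $|A(\tau)|>k$ and the cycle is left at once.

*Proof of Theorem 1(b).* The scores are $U_{is}=\sum_\mu x_\mu a_{is}^\mu$, where $x_\mu$ is the sum of the outcomes that have followed $\mu$. At every second visit to $\mu$, $x_\mu$ is odd and hence nonzero.

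At such a visit apply (6) with $n=|x_\mu|$, with entries $\operatorname{sgn}(x_\mu)a^\mu_s$, and with $V$ the scores from the other histories. Averaged over all $2^{SP}$ strategy tables, the action times $\operatorname{sgn}x_\mu$ is at least $\frac12\Pr_0(\operatorname{gap}V=0)\ge2^{-SP}$. This holds for every such $x$ and every resolution of ties.

The empirical distribution of the agents' tables tends to the uniform one. So whp $|A|\ge2^{-SP-1}N$ at all these visits, which asymptotically make up half of the rounds. ∎

*Proof of Theorem 1(c).* By (3) and monotonicity, $\varepsilon\ge c/\sqrt N$. In the fresh game, let $T_{is}(t)$ count the rounds before $t$ in which agent $i$ played $s$. Both $U_{is}(t)-\varepsilon T_{is}(t)$ and $\sum_{r<t}b_i(r)-\varepsilon t$ are martingales with bounded steps. Whp they are at most $h(t)=C\sqrt{t\ln(Nt)}$ in absolute value, for all $i$, $s$ and $t\ge1$.

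The top score is at least $\sum_{r<t}b_i(r)\ge\varepsilon t-h$. The leader therefore has $\varepsilon T_{is}\ge\varepsilon t-2h$, and every other strategy has score at most $3h$. For $t\ge C'N\ln N$ the gap exceeds $2$, so no leader changes again.

Under (4) this happens before $\tau_0$. The leader's coordinate of $Y$ then exceeds the others by at least $\varepsilon L-4h(\tau)>0$. Thus $U(u)+nY$ has the same leader for all $n$, and the real game repeats its first lap exactly. We obtain
$$4\sigma^2=\frac1L\sum_{\tau_0\le u<\tau}B(u)^2 .$$
The terms are independent. Since $W$ is odd, they have mean $N$ and variance at most $2N^2$. Chebyshev's inequality finishes the proof. ∎

**M1 with random histories:** the rules are unchanged, except that the $\mu(t)$ are independent and uniform on $P$ values, as in [5,6,8]. We take $S=2$ and break ties in favour of the first strategy. Let $\overline{\sigma^2}$ be the volatility with $A(t)^2$ replaced by its mean over strategies and histories. The sign of (2) now gives an exact threshold, which is the finite-$N$ counterpart of the Gaussian criterion of [8].

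**Theorem 2.** *Fix an odd $N\ge11$ and an even $k\ge0$ with $\varepsilon\ne0$. As $P\to\infty$,*
$$\overline{\sigma^2}=\frac N4\left(1+\gamma\,\frac{N-1}P\right)+O(P^{-3/2}),$$
*where $\gamma$ and the error constant depend on $N$ and $k$, and*
$$|\gamma+1|\le4|\varepsilon|\quad\text{if }\varepsilon<0,\qquad\qquad|\gamma-2|\le2\varepsilon\quad\text{if }\varepsilon>0 .$$
*Consequently, for all sufficiently long memories the agents do better than coin tossing if*
$$2\binom{N-1}{\frac{N-1+k}2}>\binom{N-1}{\frac{N-1}2},$$
*and worse if the inequality is reversed.*

The last assertion follows because $|\varepsilon|\le2^{1-N}\binom{N-1}{(N-1)/2}<1/4$.

For large $N$ the coefficient of $1/\alpha$ thus jumps from $-1$ to $+2$ at $k\simeq\sqrt{2N\ln2}$. The value $-1$ agrees with the large-$\alpha$ expansion of the replica solution for $k=0$ [5]. Below the threshold the volatility approaches $N/4$ from below, so it has a minimum at a finite memory, where it beats coin tossing.

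For $N=101$, the ratio of the two binomial coefficients is $0.609$ at $k=10$ and $0.489$ at $k=12$. The threshold is close to the 10% reported in [3], although those simulations used real histories.

*Proof of Theorem 2.* Put $y_i=(U_{i1}-U_{i2}+1)/2\in\mathbb Z+\frac12$. Its sign determines the leader. Let $q_i=|y_i|-\frac12$.

In the fresh game, let $\eta_i(t)$ indicate that the agent's two entries differ. These are independent fair bits, independent of $b$. With $X_i=\eta_ib_i$, we have Lindley's queueing recursion
$$q_i(t+1)=\max\{q_i(t)+X_i(t),0\},\qquad\mathbb EX_i=\varepsilon/2 .$$
The leader changes exactly when $q_i=0$ and $X_i=-1$.

*Step 1: an expansion uniform in time.* Let $\nu$ be the empirical law of the $P$ arrays $a^\mu\in\{\pm1\}^{N\times2}$, and let $\pi$ be the uniform law. Given the strategies, the arrays used in successive rounds are independent with law $\nu$. The probability $p_t(s;\nu)$ that the vector of leaders $s(t)$ equals $s$ is a polynomial in $\nu$. We claim that it is bounded, uniformly in $t$, for complex $\nu$ of total mass one near $\pi$.

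If $\varepsilon>0$, the difference $p_{t+1}-p_t$ involves only sequences of arrays for which some $q_i(t)=0$. Their $\pi$-probability is at most $Ne^{-ct}$. The differences are therefore summable, uniformly over $|\nu|\le e^{c/2}\pi$.

If $\varepsilon<0$, let $K_\nu$ be the transition operator of the chain $y$. The chain with $\nu=\pi$ is irreducible and aperiodic. For small $\theta>0$, the function $F=\sum_ie^{\theta q_i}$ has finite sublevel sets and satisfies $K_\pi F\le(1-c)F+C$. These conditions imply [16, Theorem 16.0.1] that $K_\pi^t$ converges to a projection onto the constants, in the operator norm associated with $\|f\|=\sup|f|/F$.

Some power of $K_\pi$ is thus a strict contraction modulo constants. The operator $K_\nu$ is bounded, is continuous in $\nu$ and fixes constants, so the same holds uniformly near $\pi$. Then $(K_\nu-1)K_\nu^tf$ decays geometrically, which proves the claim.

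Cauchy's estimates now show that $p_t(s;\nu)$ equals its linearization at $\pi$ up to $O(|\nu-\pi|^2)$, uniformly in $t$. This extends to all probability vectors $\nu$, since $0\le p_t\le1$ for them.

Let $A(a,s)$ be the attendance produced by leaders $s$ on the array $a$. Its square has $\pi$-mean $N$, so
$$\mathbb E[A(t)^2\mid\nu]-N=\sum_sp_t(s;\nu)\sum_a(\nu-\pi)(a)\,A(a,s)^2 .$$
The vector $\nu-\pi$ has mean zero and third absolute moment $O(P^{-3/2})$. Its covariance is $1/P$ times that of the point mass $\delta_a$ at a uniform array. The derivative of $p_t$ in the direction $\delta_a-\pi$ is
$$\sum_{u<t}\bigl[\Pr(s(t)=s\mid a(u)=a)-\Pr(s(t)=s)\bigr],$$
computed in the fresh game. Hence, uniformly in $t$,
$$\mathbb EA(t)^2=N+\frac1P\sum_{u<t}\mathbb E\bigl[A(a(u),s(t))^2-N\bigr]+O(P^{-3/2}),\tag{9}$$
where the expectations in the sum refer to the fresh game.

*Step 2: reduction to two agents.* We have $w(u)A(a(u),s(t))=\sum_ib_i(u)\phi_i$. Here $\phi_i=-1$ if $\eta_i(u)=1$ and $s_i(t)\ne s_i(u)$, and $\phi_i=1$ otherwise. Put
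$$d_i=\max_{u\le v<t}\Bigl(-\sum_{u<r\le v}X_i(r)\Bigr),\qquad D_i=d_i-q_i(u).$$
These variables are independent of $b(u)$ and $\eta(u)$. If $X_i(u)=b=\pm1$, the leader changes $\max\{D_i-b,0\}$ times between $u$ and $t$. Averaging over $\eta_i(u)$ therefore replaces $\phi_i$ by $e_i+b_i(u)o_i$, where
$$o_i=\tfrac12\mathbf 1\{D_i=0\},\qquad e_i=\begin{cases}\frac12,&D_i=0,\\0,&D_i\text{ positive and even},\\1,&\text{otherwise}.\end{cases}$$

Since $W$ is odd, $(b_1,b_2)$ has the law $\frac14[1+\varepsilon(b_1+b_2)]$. Averaging $b_1\phi_1b_2\phi_2$ over round $u$ gives $o_1o_2+\varepsilon(e_1o_2+o_1e_2)$. By symmetry between the agents, the sum in (9) equals $N(N-1)\gamma_t$, where
$$\gamma_t=\sum_{u<t}\mathbb E\bigl[o_2\,(o_1+2\varepsilon e_1)\bigr].\tag{10}$$

*Step 3: the limit $t\to\infty$.* If $\varepsilon<0$, index the terms of (10) by the lag $t-u$, and extend the independent rounds to negative times. As the past lengthens, $q_i(u)$ increases to
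$$q_i^\infty=\max\{0,\ X_i(u-1),\ X_i(u-1)+X_i(u-2),\dots\},$$
which has finite mean. As a function of the lag, $d_2$ is the running maximum of a walk with drift $|\varepsilon|/2$. It spends on average $2/|\varepsilon|$ steps at each level. The terms are dominated by $C\Pr(d_2\le q_2^\infty)$, which is therefore summable.

If $\varepsilon>0$, index the terms by $u$. Then $d_i$ increases to a limit $d_i^\infty$ with $\Pr(d_i^\infty\ge x)=\lambda^x$, where $\lambda=(1-\varepsilon)/(1+\varepsilon)$. The chain $q_2$ reaches every level, and at each visit leaves it forever with probability $\frac{1+\varepsilon}4(1-\lambda)=\varepsilon/2$. It therefore spends on average $2/\varepsilon$ steps at each level. The terms are dominated by the summable sequence $C\,\mathbb E\lambda^{q_2(u)}$.

In both cases $\gamma_t$ converges to the series $\gamma$ obtained from (10) with the limiting variables, and in that series
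$$\sum\mathbb E\,o_2=1/|\varepsilon| .\tag{11}$$

*Step 4: evaluation.* Condition on the entire sequence $(b_2,\eta_2)$. All probabilities in this step are conditional. The steps $X_1(r)$ remain independent, so $q_1$ and $d_1$ are independent. The steps $Z_r=-\operatorname{sgn}(\varepsilon)X_1(r)$ vanish with probability $\frac12$. They equal $\pm1$ with probabilities $p_\pm$, whose ratio $p_+/p_-$ is one of
$$\lambda_-=1-2|\varepsilon|,\qquad\lambda_+=\frac1{1+2|\varepsilon|}.$$

The law $f$ of the all-time maximum of such a walk satisfies
$$\lambda_-f(x)\le f(x+1)\le\lambda_+f(x)\qquad(x\ge0).\tag{12}$$
To see this, note that the map $M\mapsto\max\{0,Z+M\}$ sends $f(x)$ to $p_+f(x-1)+\frac12f(x)+p_-f(x+1)$, with the convention $f(-1)=f(0)p_-/p_+$. With this convention (12) also holds at $x=-1$, so the map preserves (12). Start the recursion from a geometric law of ratio $\lambda_+$ at a distant index. The negative drift removes the dependence on the start as that index tends to infinity.

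Thus (12) applies to $q_1^\infty$ when $\varepsilon<0$ and to $d_1^\infty$ when $\varepsilon>0$. In particular $f$ is decreasing, and $p:=\Pr(D_1=0)\le f(0)\le2|\varepsilon|$.

Let $\varepsilon<0$. By (12), $\lambda_-^jp\le\Pr(D_1=-j)\le\lambda_+^jp$ for $j\ge1$. Summing gives
$$\Pr(D_1<0)=\frac p{2|\varepsilon|}-\theta_1p,\qquad0\le\theta_1\le1 .$$
Put $\Delta=\Pr(D_1>0\text{ odd})-\Pr(D_1>0\text{ even})$. Given $d_1$, this is an alternating sum of decreasing values of $f$, so $|\Delta|\le2|\varepsilon|$. Since $2\mathbb Ee_1=1+\Pr(D_1<0)+\Delta$,
$$\mathbb E(o_1+2\varepsilon e_1)=-|\varepsilon|\,(1-\theta_1p+\Delta).$$
Together with (11), this gives $|\gamma+1|\le4|\varepsilon|$.

Let $\varepsilon>0$. Now $\lambda_-^jp\le\Pr(D_1=j)\le\lambda_+^jp$ for $j\ge1$. Summing over even $j$ gives
$$\mathbb Ee_1=1-p\Bigl(\frac1{4\varepsilon}+\theta_2\Bigr),\qquad|\theta_2|\le\tfrac12 .$$
Hence $\mathbb E(o_1+2\varepsilon e_1)=2\varepsilon(1-p\theta_2)$, and (11) gives $|\gamma-2|\le2\varepsilon$.

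Averaging (9) over time completes the proof. ∎

**Other cases:** Theorem 1 leaves out $O(\ln\ln N)$ memory lengths around $m=2\log_2N$, far from the usual transition near $m=\log_2N$. With real histories and fixed $\alpha$, it does not cover $k=O(N^{3/4})$. Theorem 2 takes $P\to\infty$ at fixed $N$, and we have not proved that its error term is uniform in $N$. The reward-sharing model M2 of [3] is not treated here.

In conclusion, above-the-rules agents do not behave like dilute impurities. They reverse the outcome whenever the imbalance is smaller than their number, so the relevant comparison is between $k$ and the size of the fluctuations. With random histories and long memory, the threshold is asymptotically $\sqrt{2N\ln2}$ agents. With real histories and any fixed $\alpha$, every positive concentration traps the game in a cycle of length of order $\sqrt P$ and raises the volatility to order $N^{3/2}$. In that state the agents who were meant always to win lose every round.
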